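\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppbar}{{\overline{\mathfrak{p}}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hf}{\mathrm{H}^1_{\mathrm{fin}}}
\newcommand{\Hs}{\mathrm{H}^1_{\mathrm{sing}}}
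\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Rder}{\mathrm{Reg}_{\pp,\mathrm{der}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[A bordered determinant proof of the Agboola--Castella formula]
{A bordered determinant proof of the Agboola--Castella leading coefficient formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agboola and Castella bounded the order of vanishing, and computed the leading coefficient up to a unit, of the algebraic counterpart of the $p$-adic $L$-function of Bertolini--Darmon--Prasanna. We give a short proof of their theorem. The relevant Selmer group is presented by the matrix that defines the derived $p$-adic heights of Bertolini--Darmon, enlarged by one row and one column, and the formula is the lowest order term in the expansion of the determinant.
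\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\bQ$, with conductor $N$ and newform $f$, an odd prime $p$ at which $E$ has good ordinary reduction, and an imaginary quadratic field $K$ whose discriminant $D_K$ is coprime to $Np$. We suppose throughout that
\begin{equation}\label{eq:Heeg}
\textrm{all primes dividing $N$ are split in $K$,}\tag{Heeg}
\end{equation}
and that
\begin{equation}\label{eq:spl}
\textrm{$p\mathcal{O}_K=\pp\ppbar$ with $\pp\neq\ppbar$.}\tag{spl}
\end{equation}
Write $\Gamma_\infty$ for the Galois group of the anticyclotomic $\bZ_p$-extension $K_\infty/K$, and $J$ for the augmentation ideal of $\Lambda=\bZ_p[[\Gamma_\infty]]$. Let $r^\pm$ be the ranks of the eigenspaces $E(K)^\pm$ of complex conjugation $\tau$, and put
\[
r=r^++r^-,\qquad \rho=\max\{r^+,r^-\}-1.
\]

In \cite{AC}, Agboola--Castella proposed a conjecture of Birch and Swinnerton-Dyer type for the square $L_\pp(f)$ of the $p$-adic $L$-function of \cite{BDP}. It predicts that $L_\pp(f)$ vanishes to order $2\rho$ at the trivial character, and that its leading coefficient involves a regulator $\Rder$ formed from the derived $p$-adic heights of Bertolini--Darmon \cite{BD95} and the formal group logarithm (see Definition~\ref{def:reg}). According to the Iwasawa--Greenberg main conjecture, $L_\pp(f)$ is a unit multiple of a characteristic power series $F_\pp(f)\in\Lambda$ of a dual Selmer group $X_\pp$. The purpose of this note is to give a simple proof of the main result of \cite{AC}, which concerns $F_\pp(f)$.

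\begin{thm}[{\emph{cf.} \cite[Thm.~3.2]{AC}}]\label{thm:intro}
Suppose that $G_\bQ\rightarrow{\rm Aut}(E_p)$ is onto and that $a_p(E)\not\equiv 1\pmod p$. Then:
\begin{itemize}
\item[(i)] $F_\pp(f)\in J^{2\rho}$.
\item[(ii)] If $\Sha(E/K)_{p^\infty}$ is finite and the Tamagawa numbers $c_\ell$ of $E$ are prime to $p$, then the class of $F_\pp(f)$ in $J^{2\rho}/J^{2\rho+1}$ is a $p$-adic unit times
\[
p^{-2}\cdot\Rder\cdot\#\Sha(E/K)_{p^\infty}.
\]
\end{itemize}
\end{thm}

\begin{rem}\label{rem:Tam}
In \cite{AC} it is assumed that $E_p$ ramifies at all $\ell\mid N$, and this is taken to imply $p\nmid c_\ell$ \cite[Rem.~1.4]{AC}. By the theory of the Tate curve the implication does hold, except when $p=3$ and $E$ has additive reduction at $\ell$ with $c_\ell=3$. That case has to be excluded from the formula in (ii). The heights of \cite{BD95}, and hence $\Rder$, are constructed only when $p\nmid c_\ell$, and even for $r=1$, where no heights occur, the formula would need the extra factor $\prod_\ell c_\ell^2$ (see \cite{JSW,CHKLL}). Part (i) is proved here in all cases.
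\end{rem}

We know of three earlier approaches. The original one carries the arguments of \cite[\S2.5]{BD95} over from the classical Selmer group to $X_\pp$. This gives a formula involving the order of the cotorsion of a non-classical Selmer group over $K$, which a separate calculation \cite[\S3.3]{AC} then expresses through $\Sha(E/K)$ and a logarithm. Sano \cite{Sano} develops a descent formalism for determinants of Selmer complexes, based on Nekov\'a\v{r}'s Bockstein spectral sequence. Castella--Hsu--Kundu--Lee--Liu \cite{CHKLL} extend a method of Perrin-Riou by means of Howard's derived heights. The last two works obtain the formula under weaker hypotheses than ours, but each uses a different construction of the regulator. The heights of Nekov\'a\v{r} and of Bertolini--Darmon have since been compared by Macias Castillo--Sano \cite{MS}.

Our proof starts from the definition of the derived heights. They are read off from a square matrix over a finite group ring, which presents the classical Selmer group. We show that adding one row, for the prime $\pp$, and one column, for the prime $\ppbar$, turns it into a presentation of $X_\pp$ over that ring. In suitable bases the lowest order term of the enlarged determinant is
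\[
-(\textrm{an entry of the new row})\cdot(\textrm{an entry of the new column})\cdot\prod_{k\geqslant 0}\det(\textrm{$k$-th diagonal block}).
\]
The two entries are logarithms divided by $p$, the block with $k=0$ gives $\#\Sha(E/K)_{p^\infty}$, and the other blocks are matrices of derived heights. So all the factors come out of one expansion. We need no Selmer complexes, no heights on a non-classical Selmer group, and no calculation of the order of such a group. Nor do we need to know that $X_\pp$ is torsion, or that it has no nonzero finite submodule.

\begin{rem}
The unenlarged matrix, and the idea of expanding its determinant along the filtration by derived heights, are due to Bertolini--Darmon \cite{BD94,BD95}. Passing from the classical Selmer group to $X_\pp$ by global duality, one prime above $p$ at a time, is familiar from the comparison of the two anticyclotomic main conjectures (see \cite{Wan} and \cite[Appendix]{Cas}). What we add is to carry out this comparison on the matrix itself.
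\end{rem}

Section~2 recalls the definition of the regulator, together with the standard facts behind it. The proof is given in Section~3.

\section{The regulator}

\subsection{Selmer groups}

Let $K_n$ be the layer of degree $p^n$ in $K_\infty/K$, with Galois group $\Gamma_n$, and put $K_{n,v}=K_n\otimes_KK_v$ for a prime $v$ of $K$. Fix a topological generator $\gamma$ of $\Gamma_\infty$ and set $T=\gamma-1$. We write $\mm=(p,T)$, $\epsilon$ for the augmentation, and $\iota$ for the involution $\gamma\mapsto\gamma^{-1}$. Pontryagin duals $M^\vee$ carry the contragredient action.

Let $\Hf(K_{n,v},E_{p^j})\subset\rH^1(K_{n,v},E_{p^j})$ be the image of the Kummer map, and $\Hs(K_{n,v},E_{p^j})$ the quotient. For finite $j$, the local Tate pairing $\langle\;,\;\rangle_v$ puts $\Hf$ and $\Hs$ in perfect duality. If $P$ and $Q$ are disjoint finite sets of primes of $K$, let
\[
\Sel^P_Q(K_n,E_{p^j})\subset\rH^1(K_n,E_{p^j})\qquad(1\leqslant j\leqslant\infty)
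\]
consist of the classes that are trivial at $Q$ and lie in $\Hf$ outside $P\cup Q$. Empty sets are omitted from the notation, and over $K_\infty$ we take the direct limit. Passing to the orthogonal local conditions exchanges $P$ and $Q$. We use Poitou--Tate duality in the following form (see \cite[Thm.~2.3.4]{MR}): if $j$ is finite and $\mathcal F\subset\mathcal G$ are two such systems of local conditions, then the sequence
\begin{equation}\label{eq:PT}
0\rightarrow\Sel(\mathcal F)\rightarrow\Sel(\mathcal G)\rightarrow\bigoplus_v\mathcal G_v/\mathcal F_v\rightarrow\Sel(\mathcal F^\perp)^\vee\rightarrow\Sel(\mathcal G^\perp)^\vee\rightarrow 0
\end{equation}
is exact.

The module of the Introduction is the finitely generated $\Lambda$-module
\[
X_\pp:=\Sel^{\pp}_{\ppbar}(K_\infty,E_{p^\infty})^\vee,
\]
and $F_\pp(f)$ is a generator of its characteristic ideal, taken to be $0$ if $X_\pp$ is not torsion. Exchanging $\pp$ and $\ppbar$, or using the other convention for the action on the dual, replaces $F_\pp(f)$ by $F_\pp(f)^\iota$. This changes its leading coefficient at most by a sign.

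\begin{hyp}\label{hyp}
Until the end of \S\ref{subsec:proof} we assume:
\begin{enumerate}
\item $G_\bQ\rightarrow{\rm Aut}(E_p)$ is onto;
\item $a_p(E)\not\equiv 1\pmod p$;
\item $p\nmid c_\ell$ for all $\ell\mid N$;
\item $\Sha(E/K)_{p^\infty}$ is finite.
\end{enumerate}
\end{hyp}

Since $D_K$ is prime to $Np$, the group $G_K$ also maps onto ${\rm Aut}(E_p)$. Hence
\[
S:=\varprojlim_n\Sel(K,E_{p^n})=E(K)\otimes\bZ_p
\]
is free of rank $r$, and $r$ is odd by \eqref{eq:Heeg} and the $p$-parity theorem \cite{Nek}. For $v\mid p$, let $\log_v$ be the logarithm on $E(K_v)$ attached to a N\'eron differential of $E/\bQ$. By (2), the group $E(K_v)$ has no $p$-torsion, and we have isomorphisms
\begin{equation}\label{eq:log}
p^{-1}\log_v:E(K_v)/p^nE(K_v)\xrightarrow{\ \sim\ }\bZ/p^n\bZ.
\end{equation}

The next lemma is Mazur's control theorem in our setting.

\begin{lem}\label{lem:control}
Let $Q\subset\{\pp,\ppbar\}$, and let $m\leqslant n\leqslant\infty$ and $j\leqslant i\leqslant\infty$ with $m,j$ finite. The natural map identifies $\Sel^P_Q(K_m,E_{p^j})$ with the submodule of $\Sel^P_Q(K_n,E_{p^i})$ killed by $p^j$ and $\gamma^{p^m}-1$. The same is true for the groups $\Hf$ at a prime $v\mid p$.
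\end{lem}

\begin{proof}
We may take $n$ finite. A $p$-group acting on a nonzero $\bF_p$-vector space fixes a nonzero vector, so $E(K_n)$ and $E(K_{n,v})$ for $v\mid p$ have no $p$-torsion. By inflation--restriction, the assertion therefore holds for the full groups $\rH^1$, both globally and at $v\mid p$. In particular, a class is trivial at $Q$ if and only if its image is.

By the same remark on fixed vectors, (2) and (3) persist over $K_m$: the Tamagawa numbers, and the numbers of points on the reductions above $p$, are prime to $p$. Under these conditions the maps $\rH^1(K_{m,v},E)_{p^\infty}\rightarrow\rH^1(K_{n,v},E)_{p^\infty}$ are injective for all $v$ (\cite[\S4]{Maz}; see also \cite[\S3]{Gr}). So a class lies in $\Hf$ at $v$ if and only if its image does.
\end{proof}

\subsection{Derived heights of Bertolini--Darmon}\label{subsec:BD}

Everything in this subsection is from \cite{BD94,BD95}. Fix $n\geqslant 1$ and put
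\[
I_n=(p^n,\gamma^{p^n}-1)\subset\mm^n,\qquad R=\Lambda/I_n=(\bZ/p^n\bZ)[\Gamma_n].
\]
The image of $J$ in $R$ is again written $J$. For local classes $x,y$ over $K_{n,v}$ set
\[
(x,y)_v=\sum_{\delta\in\Gamma_n}\langle x,\delta y\rangle_v\,\delta^{-1}\in R.
\]
This is $R$-linear in $y$ and $\iota$-semilinear in $x$. If $\cores$ denotes corestriction from $K_n$ to $K$, the projection formula gives
\begin{equation}\label{eq:aug}
\epsilon\bigl((x,y)_v\bigr)=\langle\cores x,\cores y\rangle_v.
\end{equation}

A finite set $\Sigma$ of primes $v\nmid Np$ of $K$ is \emph{admissible} if each $v\in\Sigma$ splits completely in $K_n$ and has $E(K_v)/p^nE(K_v)\simeq(\bZ/p^n\bZ)^2$, and if $\Sel_\Sigma(K,E_{p^n})=0$. Such sets exist by the Chebotarev density theorem \cite[Lem.~2.23]{BD94}. Choose one, and put
\[
d=2\#\Sigma,\qquad A=\bigoplus_{v\in\Sigma}\Hf(K_{n,v},E_{p^n}),\qquad B=\Sel^\Sigma(K_n,E_{p^n}).
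\]
Define $A_0$ and $B_0$ in the same way with $K$ in place of $K_n$. Restriction identifies them with $A^{\Gamma_n}$ and $B^{\Gamma_n}$, and corestriction then becomes the norm. For $a\in A$ and $b\in B$ let
\[
(a,b)=\sum_{v\in\Sigma}(a_v,\loc_vb)_v.
\]
For completeness we prove the freeness statements that we use (\emph{cf.} \cite[Thm.~3.2]{BD94}).

\begin{lem}\label{lem:free}
We have $\Sel_\Sigma(K_n,E_{p^n})=0$. The $R$-modules $A$ and $B$ are free of rank $d$, and $\Hs(K_{n,v},E_{p^n})$ is free of rank one for $v\mid p$. For each of these modules $M$, corestriction identifies $M/JM$ with the corresponding group over $K$.
\end{lem}

\begin{proof}
The $\Gamma_n$-invariants of $\Sel_\Sigma(K_n,E_{p^n})$ are $\Sel_\Sigma(K,E_{p^n})=0$, which gives the first claim. Since $\Sigma$ splits completely, $A$ is free of rank $d$. Next, an $R$-module $M$ with $\#M=(\#R)^e$ and $\#M[\mm]=p^e$ is free of rank $e$, because $M^\vee$ has $e$ generators and $R^\vee\simeq R$. The sequence \eqref{eq:PT} reads
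\[
0\rightarrow\Sel(K_n,E_{p^n})\rightarrow B\rightarrow A^\vee\rightarrow\Sel(K_n,E_{p^n})^\vee\rightarrow 0,
\]
so $\#B=\#A$. The same sequence for $E_p$ over $K$ shows that $B[\mm]=\Sel^\Sigma(K,E_p)$ has order $p^d$. Hence $B$ is free. For $v\mid p$, the $p$-adic completion of $E(K_{n,v})$ is $\bZ_p$-free of rank $p^n$. Thus $\Hf(K_{n,v},E_{p^n})$ has order $\#R$, and its $\mm$-torsion $E(K_v)/pE(K_v)$ has order $p$. So this module and its dual are free of rank one.

For a free module $M$ the norm induces $M/JM\simeq M^{\Gamma_n}$. This gives the last claim for $A$ and $B$. For $\Hs$ it is dual to the last assertion of Lemma~\ref{lem:control}.
\end{proof}

Let $1\leqslant k\leqslant p$. In the polynomial ring $(\bZ/p^n\bZ)[T]$ we have
\[
\gamma^{p^n}-1=T^kD^{(k-1)},\qquad\textrm{where}\quad D^{(j)}=(-1)^j\sum_{i=j}^{p^n-1}\binom{i}{j}\gamma^{i-j}.
\]
Indeed, this is clear for $k=1$, and taking divided derivatives of that case gives $TD^{(j)}=D^{(j-1)}$ for $0<j<p$. Both factors being monic, each of $T^k$ and $D^{(k-1)}$ generates the annihilator of the other in $R$. Put
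\[
\Sel_n^{(k)}=\Sel(K,E_{p^n})\cap T^{k-1}\Sel(K_n,E_{p^n}).
\]
Let $s=T^{k-1}\tilde s$ belong to this group, with $\tilde s\in\Sel(K_n,E_{p^n})$. Then $T^k\tilde s=0$, so by freeness we may choose $a(s)\in A$ and $b(s)\in B$ with
\[
D^{(k-1)}a(s)=\loc_\Sigma\tilde s,\qquad D^{(k-1)}b(s)=\tilde s.
\]
We call these \emph{$k$-lifts} of $s$. They satisfy
\begin{equation}\label{eq:lifts}
\cores a(s)=\loc_\Sigma s,\qquad\cores b(s)=s,\qquad(a(s),B)\subset J^k,\qquad(A,b(s))\subset J^k.
\end{equation}
The equalities hold because $T^{k-1}D^{(k-1)}$ is the norm. For the inclusions, note that $(\loc_\Sigma\tilde s,B)=0$ by global reciprocity, that $(A,\tilde s)=0$ because $\Hf$ is isotropic, and that the annihilator $J^k$ of $D^{(k-1)}$ is stable under $\iota$. For $k<p$, the $k$-th derived height at level $n$ is by definition
\begin{equation}\label{eq:height}
h_n^{(k)}(s,s')=(a(s),b(s'))\bmod J^{k+1}\qquad(s,s'\in\Sel_n^{(k)}).
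\end{equation}
(Sign conventions will not matter.)

Let $S^{(k)}$ be the saturation of $\varprojlim_n\Sel_n^{(k)}$ in $S$. This defines a filtration
\begin{equation}\label{eq:fil}
S=S^{(1)}\supset S^{(2)}\supset\cdots\supset S^{(p)},
\end{equation}
which is stable under $\tau$ since $J$ is stable under $\iota$. By \cite[\S\S2.1--2.4]{BD95}, the pairings \eqref{eq:height} are independent of all choices and compatible as $n$ varies. Their limit is $J^k/J^{k+1}$-valued, and extends by linearity to the \emph{derived $p$-adic height}
\[
h^{(k)}:S^{(k)}\times S^{(k)}\rightarrow(J^k/J^{k+1})\otimes\bQ\qquad(1\leqslant k<p).
\]
This pairing is symmetric for odd $k$ and alternating for even $k$, its null-space is $S^{(k+1)}$, and $h^{(1)}$ is the anticyclotomic Mazur--Tate height \cite[Thm.~2.18]{BD95}.

\subsection{The derived regulator}

Choose a $\bZ_p$-basis $x_1,\dots,x_r$ of $S$ and integers $1\leqslant k_1\leqslant\cdots\leqslant k_r\leqslant p$ such that each $S^{(k)}$ is spanned by the $x_i$ with $k_i\geqslant k$. Set
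\[
\sigma=k_1+\cdots+k_{r-1}.
\]
We say that the filtration \eqref{eq:fil} \emph{ends in a line} if $k_i<k_r$ for all $i<r$.

\begin{defn}\label{def:reg}
If \eqref{eq:fil} ends in a line, put $R^{(k)}=\det\bigl(h^{(k)}(x_i,x_j)\bigr)_{k_i=k_j=k}$ and
\[
\Rder=\log_\pp(x_r)^2\prod_{1\leqslant k<k_r}R^{(k)}\in(J^\sigma/J^{\sigma+1})\otimes\bQ.
\]
Empty determinants are equal to $1$. Up to a $p$-adic unit, $\Rder$ does not depend on the basis.
\end{defn}

The regulator of \cite[Defs.~2.10 and 2.19]{AC} is defined under the assumption that $S^{(p)}$ is the module of universal norms, which has rank one. In that case \eqref{eq:fil} ends in a line, $x_r$ generates the universal norms, and the two definitions agree, up to a normalizing factor in \cite{AC} which is a $p$-adic unit.

\begin{lem}\label{lem:sigma}
We have $\sigma\geqslant 2\rho$. If equality holds, then \eqref{eq:fil} ends in a line.
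\end{lem}

\begin{proof}
Let $r_k$ be the rank of $S^{(k)}$. Since $\tau$ acts as $-1$ on $J/J^2$, Galois equivariance of the Mazur--Tate height shows that both eigenspaces $S^\pm$ are isotropic for $h^{(1)}$. So the rank of $h^{(1)}$ is even and at most $2\min\{r^+,r^-\}$. Hence $r_2$ is odd and $r_2\geqslant\vert r^+-r^-\vert$. As $h^{(2)}$ is alternating, $r_3$ is odd too. Therefore
\[
\sigma=\sum_{k=1}^p\max\{r_k-1,0\}\geqslant(r-1)+(\vert r^+-r^-\vert-1)+(r_3-1)=2\rho+(r_3-1),
\]
and $\sigma=2\rho$ forces $r_3=1$.
\end{proof}

In Theorem~\ref{thm:intro}(ii), as in \cite{AC}, the regulator is read in degree $2\rho$. Thus it stands for $0$ when $\sigma>2\rho$.

\section{Main results}

\subsection{Statements}

We write $x\sim y$ if $x$ and $y$ differ by a factor in $\bZ_p^\times$.

\begin{thm}\label{thm:A}
Under Hypotheses~\ref{hyp} we have $F_\pp(f)\in J^\sigma$. If \eqref{eq:fil} ends in a line, then the class $\bar F_\pp(f)$ of $F_\pp(f)$ in $J^\sigma/J^{\sigma+1}$ satisfies
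\[
\bar F_\pp(f)\sim p^{-2}\cdot\Rder\cdot\#\Sha(E/K)_{p^\infty}.
\]
\end{thm}

By Lemma~\ref{lem:sigma}, this gives both parts of Theorem~\ref{thm:intro} under Hypotheses~\ref{hyp}. The remaining cases of part (i) are treated in \S\ref{subsec:ineq}. We also recover the version with the Mazur--Tate regulator \cite[Thm.~1.3]{AC}. Write $S=S_\pp\oplus\bZ_py_\pp$, where $S_\pp$ is the kernel of $\log_\pp$, and let $\Reg_\pp$ be the discriminant of $h^{(1)}$ on $S_\pp$.

\begin{cor}\label{cor:MT}
Under Hypotheses~\ref{hyp} we have $F_\pp(f)\in J^{r-1}$, and its class in $J^{r-1}/J^r$ is a $p$-adic unit times $p^{-2}\log_\pp(y_\pp)^2\cdot\Reg_\pp\cdot\#\Sha(E/K)_{p^\infty}$.
\end{cor}

\begin{proof}
If $S^{(2)}$ has rank greater than one, then $\sigma\geqslant r$ and $S_\pp\cap S^{(2)}\neq 0$, so both sides vanish. Otherwise $S^{(2)}=\bZ_px_r$ and $\sigma=r-1$. The projection $S_\pp\rightarrow S/\bZ_px_r$ then respects $h^{(1)}$, and its determinant is $\log_\pp(x_r)/\log_\pp(y_\pp)$ up to a unit. Hence $\log_\pp(y_\pp)^2\Reg_\pp\sim\log_\pp(x_r)^2R^{(1)}=\Rder$.
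\end{proof}

\begin{rem}
More generally, suppose that \eqref{eq:fil} ends in a line and $\log_\pp(x_r)\neq 0$. The same projection is then a filtered isomorphism over $\bQ_p$, and its determinant is the product of those on the graded pieces. So $\Rder$ is also, up to a unit, $\log_\pp(y_\pp)^2$ times the product of the discriminants of the $h^{(k)}$ on the graded pieces of $S_\pp$. We do not use this, and we do not assume that $\log_\pp(x_r)\neq 0$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:proof}

With the notation of \S\ref{subsec:BD}, enlarge $A$ and $B$ to
\[
A^+=\Hs(K_{n,\pp},E_{p^n})\oplus A,\qquad B^+=\Sel^{\Sigma\cup\{\ppbar\}}(K_n,E_{p^n}).
\]
Classes in $B^+$ lie in $\Hf$ at $\pp$, so the pairing on $A\times B$ extends to $A^+\times B^+$ by
\[
(a,b)=\sum_{v\in\Sigma\cup\{\pp\}}(a_v,\loc_vb)_v.
\]

\begin{prop}\label{prop:border}
There is an exact sequence
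\begin{equation}\label{eq:B+}
0\rightarrow B\rightarrow B^+\rightarrow\Hs(K_{n,\ppbar},E_{p^n})\rightarrow 0.
\end{equation}
The $R$-modules $A^+$ and $B^+$ are free of rank $d+1$, and the determinant of $(\;,\;)$ in any bases is a unit of $R$ times the image of $F_\pp(f)$.
\end{prop}

\begin{proof}
Since $\Sel_\Sigma(K_n,E_{p^n})=0$, the sequence \eqref{eq:B+} is a case of \eqref{eq:PT}, and freeness follows from Lemma~\ref{lem:free}. Now apply \eqref{eq:PT} to the inclusion $\Sel_\pp^{\ppbar}\subset\Sel^{\Sigma\cup\{\ppbar\}}$. The local term consists of $\Hf$ at $\pp$ and $\Hs$ at $\Sigma$, so it is the dual of $A^+$. The last term vanishes, because $\Sel_{\Sigma\cup\{\ppbar\}}\subset\Sel_\Sigma$. We obtain an exact sequence
\[
B^+\rightarrow(A^+)^\vee\rightarrow\Sel^\pp_\ppbar(K_n,E_{p^n})^\vee\rightarrow 0,
\]
whose third term is $X_\pp/I_nX_\pp$ by Lemma~\ref{lem:control}. The matrix of the first map is that of $(\;,\;)$. Its determinant therefore generates the image in $R$ of the Fitting ideal $\mathfrak f$ of $X_\pp$.

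As $R$ is local, it remains only to see that $\mathfrak f=(F_\pp(f))$. Fix a finite set of generators of $\mathfrak f$. For each $n$ the ideal $\mathfrak fR$ is principal, so by Nakayama's lemma it is generated by one of them. Some generator $F$ serves for infinitely many $n$, whence $\mathfrak f\subset\bigcap_n(F\Lambda+I_n)=F\Lambda$. Finally, a principal Fitting ideal equals the characteristic ideal, since the two agree at all primes of height one.
\end{proof}

The determinant will be computed by the following lemma.

\begin{lem}\label{lem:det}
Let $k_1,\dots,k_d\geqslant 0$ be integers whose maximum is $k_r>0$, and put $\sigma=\sum_{i\neq r}k_i$. Let $M=(m_{ij})_{0\leqslant i,j\leqslant d}$ be a matrix over $R$ with $m_{ij}\in J^{\max\{k_i,k_j\}}$ for all $i,j\geqslant 1$. Then $\det M\in J^\sigma$. If moreover $k_i<k_r$ for all $i\neq r$, then
\[
\det M\equiv-m_{0r}\,m_{r0}\prod_{0\leqslant k<k_r}\det M^{(k)}\pmod{J^{\sigma+1}},
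\]
where $M^{(k)}$ is the submatrix on the indices $i,j\geqslant 1$ with $k_i=k_j=k$.
\end{lem}

\begin{proof}
The term of $\det M$ attached to a permutation $\pi$ lies in $J^\nu$, where $\nu$ is the sum of $\max\{k_i,k_{\pi(i)}\}$ over all $i$ with $i\neq 0$ and $\pi(i)\neq 0$. If $\pi(0)=0$, then $\nu\geqslant\sigma+k_r>\sigma$. Otherwise, counting by rows and by columns gives
\[
\nu\geqslant\sigma+k_r-k_{\pi^{-1}(0)},\qquad\nu\geqslant\sigma+k_r-k_{\pi(0)}.
\]
So $\nu\geqslant\sigma$ always. Under the extra assumption, $\nu=\sigma$ requires that $\pi$ exchange $0$ and $r$, and that $k_{\pi(i)}\leqslant k_i$, hence $k_{\pi(i)}=k_i$, for all other $i$. The terms attached to these permutations add up to the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a power $q$ of $p$ such that $qx_i\in\varprojlim_n\Sel_n^{(k_i)}$ for all $i$, and let $n$ be large enough that $p^n$ kills $\Sha(E/K)_{p^\infty}$. The free $\bZ/p^n\bZ$-module $S/p^nS$ embeds in the free modules $A_0$ and $B_0$, so it has a free complement in each. Choose $a_0,\dots,a_d\in A^+$ and $b_0,\dots,b_d\in B^+$ as follows.
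\begin{itemize}
\item The element $a_0$ generates $\Hs(K_{n,\pp},E_{p^n})$, and $b_0$ maps to a generator of $\Hs(K_{n,\ppbar},E_{p^n})$ in \eqref{eq:B+}.
\item For $1\leqslant i\leqslant r$, the elements $a_i\in A$ and $b_i\in B$ are $k_i$-lifts of $qx_i$.
\item For $r<i\leqslant d$, the elements $a_i\in A$ and $b_i\in B$ corestrict to bases of the two complements. For these $i$ we put $k_i=0$.
\end{itemize}
Let $M$ be the matrix with entries $m_{ij}=(a_i,b_j)$. By Lemma~\ref{lem:free} and Nakayama's lemma, each of the two families is obtained from an $R$-basis by a matrix congruent modulo $J$ to a diagonal one, with $r$ entries equal to $q$ and the others equal to $1$. So Proposition~\ref{prop:border} gives
\begin{equation}\label{eq:gn}
\det M=g_nF_\pp(f)\ \textrm{ in $R$},\qquad\textrm{for some $g_n\in\Lambda$ with $\epsilon(g_n)\in q^{2r}\bZ_p^\times$.}
\end{equation}
By \eqref{eq:lifts}, Lemma~\ref{lem:det} applies to $M$, and so $\det M\in J^\sigma$. Suppose now that \eqref{eq:fil} ends in a line. We identify the factors in that lemma.

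\emph{The blocks with $k\geqslant 1$.} By \eqref{eq:height}, the entries of $M^{(k)}$ modulo $J^{k+1}$ are the images of the heights $h^{(k)}(qx_i,qx_j)$. So the product of the $\det M^{(k)}$ for $1\leqslant k<k_r$ lies in $J^\sigma$, and modulo $J^{\sigma+1}$ it is the image of the integral element $q^{2r-2}\prod_kR^{(k)}$. The remaining factors are thus needed only modulo $J$.

\emph{The block with $k=0$.} The pairing $\sum_{v\in\Sigma}\langle\;,\;\rangle_v$ on $A_0\times B_0$ has right kernel $\Sel(K,E_{p^n})$, and by global reciprocity its left kernel contains $S/p^nS$. By \eqref{eq:aug}, $\epsilon(M^{(0)})$ is the matrix of the induced pairing on the quotients by $S/p^nS$. The kernel of this matrix is therefore
\[
\Sel(K,E_{p^n})/(S/p^nS)\simeq\Sha(E/K)_{p^\infty}.
\]
Its Smith normal form shows that $\epsilon(\det M^{(0)})\sim\#\Sha(E/K)_{p^\infty}$ in $\bZ/p^n\bZ$.

\emph{The two border entries.} By Lemma~\ref{lem:free}, $\cores a_0$ generates $\Hs(K_\pp,E_{p^n})$, and $\cores b_0$ maps to a generator of $\Hs(K_\ppbar,E_{p^n})$. Using \eqref{eq:aug}, local duality and \eqref{eq:log}, we find
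\begin{align*}
\epsilon(m_{0r})&=\langle\cores a_0,qx_r\rangle_\pp\sim q\,p^{-1}\log_\pp(x_r),\\
\epsilon(m_{r0})&=\sum_{v\in\Sigma}\langle qx_r,\cores b_0\rangle_v=-\langle qx_r,\cores b_0\rangle_\ppbar\sim q\,p^{-1}\log_\ppbar(x_r).
\end{align*}
The middle equality in the second line is global reciprocity, both classes lying in $\Hf$ outside $\Sigma\cup\{\ppbar\}$. Since the line $S^{(k_r)}=\bZ_px_r$ is stable under $\tau$, we have $\log_\ppbar(x_r)=\log_\pp(\tau x_r)=\pm\log_\pp(x_r)$.

Let $C\in J^\sigma\subset\Lambda$ represent the element
\[
q^{2r}\cdot p^{-2}\cdot\Rder\cdot\#\Sha(E/K)_{p^\infty}\in J^\sigma/J^{\sigma+1},
\]
which does not depend on $n$. After multiplying $g_n$ by an element of $\bZ_p^\times$, we have shown that
\[
g_nF_\pp(f)\equiv C\pmod{J^{\sigma+1}+I_n}
\]
if the filtration ends in a line, and that $g_nF_\pp(f)\in J^\sigma+I_n$ in every case. Since $\Lambda$ is compact, a subsequence of the $g_n$ converges to some $g$ with $\epsilon(g)\in q^{2r}\bZ_p^\times$. Ideals of $\Lambda$ are closed, so $gF_\pp(f)\in J^\sigma$, and in the first case $gF_\pp(f)\equiv C\pmod{J^{\sigma+1}}$. As $g$ is a power series in $T$ with constant term $\epsilon(g)\sim q^{2r}$, both assertions follow.
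\end{proof}

\subsection{The order of vanishing in general}\label{subsec:ineq}

Finally we prove Theorem~\ref{thm:intro}(i) without (3) and (4) of Hypotheses~\ref{hyp}. Under the assumptions of \cite{AC}, this is needed only in the case $p=3$ of Remark~\ref{rem:Tam}. The argument replaces the isotropy used in Lemma~\ref{lem:sigma} by an Euler characteristic count.

\begin{proof}[Proof of Theorem~\ref{thm:intro}(i)]
Let $V=T_pE\otimes\bQ_p$, and let $\chi$ be the quadratic character of $K/\bQ$. Make $U=(\Lambda/J^2)\otimes\bQ_p$ into a representation of ${\rm Gal}(K_\infty/\bQ)$, with $\Gamma_\infty$ acting by multiplication and a complex conjugation acting by $\iota$. It contains $\chi$ with trivial quotient, so $U^*\simeq U\otimes\chi$. Put $W=V\otimes U$ and $W'=W\otimes\chi$. Then
\[
W'\simeq W^*(1),\qquad V\otimes\chi\subset W,\qquad V\subset W'.
\]
All global cohomology classes below are unramified outside $NpD_K\infty$. At primes $\ell\neq p$ the local cohomology of $V$ and $V\otimes\chi$ vanishes in all degrees, and hence so does that of $W$ and $W'$.

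Identify $G_{\bQ_p}$ with a decomposition group at $\ppbar$, and let $V^+\subset V$ be the stable line with unramified quotient $V^-$. The local $\rH^0$ and $\rH^2$ of $V^\pm$ vanish. Thus $L=\rH^1(\bQ_p,V^+\otimes U)$ is a plane in the four-dimensional space $\rH^1(\bQ_p,W)$, and its annihilator is the analogous plane $L'$ for $W'$. Let $H\subset\rH^1(\bQ,W)$ and $H'\subset\rH^1(\bQ,W')$ be the Selmer groups cut out by $L$ and $L'$. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW}, in its form with $\bQ_p$-coefficients, gives
\[
\dim H-\dim H'=\dim L-\dim\rH^0(\mathbf R,W)=2-2=0.
\]
The local Kummer image at $p$ lies in $\rH^1(\bQ_p,V^+)$ (see \cite[\S2]{Gr}), and $V$ has no $G_K$-invariants. So $E(K)^-\otimes\bQ_p$ embeds in $H$ and $E(K)^+\otimes\bQ_p$ embeds in $H'$. It follows that $H$ and $H'$ both have dimension at least $\rho+1$. Localization at $\ppbar$ maps $H\oplus H'\subset\rH^1(K,W)$ into the plane $L$, and so its kernel $Y$ has dimension at least $2\rho$.

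Let $\mathcal A={\rm Hom}_{\rm cts}(\Lambda,E_{p^\infty})$. As a $G_K$-module, $\mathcal A[J^2]$ is the quotient of $V\otimes U^*\simeq W$ by a lattice. By Shapiro's lemma we get maps
\[
\rH^1(K,W)\rightarrow\rH^1(K,\mathcal A[J^2])\rightarrow\rH^1(K,\mathcal A)[J^2]=\rH^1(K_\infty,E_{p^\infty})[J^2].
\]
The kernel of the first is finitely generated over $\bZ_p$, and the second is injective because $E(K_\infty)$ has no $p$-torsion. Classes in $Y$ are locally trivial away from $\pp$, so they map into $\Sel^\pp_\ppbar(K_\infty,E_{p^\infty})[J^2]$. This group therefore has $\bZ_p$-corank at least $2\rho$. Localizing at the prime ideal $J$, we conclude that
\[
\ord_JF_\pp(f)={\rm length}_{\Lambda_J}(X_\pp)_J\geqslant{\rm rank}_{\bZ_p}(X_\pp/J^2X_\pp)\geqslant 2\rho.\qedhere
\]
\end{proof}

\end{document}
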